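\documentclass{article}
\usepackage{cite}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\op}[1]{{\ensuremath{\mathsf{#1}}}}
\newcommand{\Move}{\op{Move}}
\newcommand{\Close}{\op{Close}}
\newcommand{\Apply}{\op{Apply}}
\newcommand{\Share}{\op{Share}}
\newcommand{\Test}{\op{Test}}
\newcommand{\Pack}{\op{Pack}}
\newcommand{\Local}{\op{Local}}
\newcommand{\Step}{\op{Step}}
\newcommand{\Up}{\op{Up}}
\newcommand{\Down}{\op{Down}}
\newcommand{\reach}{\rightsquigarrow}

\title{Regular Expression Matching with Full Word Parallelism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of deciding whether a string of length $n$ matches a regular expression of length $m$. On a RAM with $w$-bit words we give a deterministic algorithm that uses $O(m)$ space and
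\[
O\left(\frac{nm}{w}+n\log^* m+m\right)
\]
time. For $m>w\log^* w$ the time is $O(nm/w+m)$. In this range we thus remove the factor $\log w$ from the bound of Bille (2006), as he asked, and for smaller $m$ at most a factor $\log^* w$ remains. We also show that, for every $t\geq 2m$ and every alphabet, $O(nm/\log^2(t/m)+n+t)$ time and $O(t)$ space suffice. This removes a factor $\log\log(t/m)$ from the recent bound of Bille and G{\o}rtz. Together the two results raise the best known speedup over the textbook algorithm from $w/\log w+\log^2 n/\log\log n$ to $w+\log^2 n$.
\end{abstract}

\section{Introduction}
Search tools, lexical analyzers, and query languages all let their users describe patterns by regular expressions. The computational task behind them is \textsc{Regular Expression Matching}: the input is a regular expression $R$ of length $m$ and a string $Q$ of length $n$, and the question is whether $Q$ belongs to the language of $R$.

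Thompson~\cite{Thomp1968} solved the problem in $O(nm)$ time and $O(m)$ space by simulating a non-deterministic finite automaton (NFA). A polynomial improvement would refute the orthogonal vectors hypothesis~\cite{BI2016}, and even saving a factor $\log^{7+\varepsilon}n$ would have consequences for formula satisfiability~\cite{AB2018}. Smaller factors have been saved in two ways.

The first is \emph{word-level parallelism}. Bille~\cite{Bille2006} obtained $O(m)$ space together with time $O(nm\log w/w+m\log w)$ for $m>w$, time $O((n+m)\log m)$ for $m\leq w$, and time $O(n+m^2)$ for $m\leq\sqrt w$, where $w$ is the word length. He asked whether the factor $\log w$ can be removed, which would match the speedup of the Shift-Or algorithm~\cite{BYG1992} for plain strings. The factor is still present in the best word-parallel bound listed in~\cite{BG2026}.

The second is \emph{tabulation}. Myers~\cite{Myers1992} saved a factor $\log n$ (see also~\cite{BFC2008}), and Bille and Thorup~\cite{BT2009} saved $\log^{3/2}n/\log\log n$. In November 2026, Bille and G{\o}rtz~\cite{BG2026} reached time $O(nm\log\log(t/m)/\log^2(t/m)+n+t)$ with $O(t)$ space. They avoid the doubly logarithmic factor when the alphabet has constant size.

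We improve both lines of work. Our model is the unit-cost RAM with $w\geq\log(n+m)$ and with addition, subtraction, multiplication, shifts, and bitwise boolean operations. A character fits in a word, an address fits in $O(1)$ words, and $O(1)$ constants that depend only on $w$ are available. Space is measured in words and excludes the read-only input. Logarithms are binary, and all our algorithms are deterministic.

\begin{theorem}\label{thm:word}
\textsc{Regular Expression Matching} can be solved in $O(m)$ space and time
\[
\begin{cases}
O(nm/w+m) & \text{if $m>w\log^* w$,}\\
O(n\log^* m+m) & \text{if $w/\log\log w<m\leq w\log^* w$,}\\
O(\min(n+m\log\log m,\ n\log^* m+m)) & \text{if $m\leq w/\log\log w$.}
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:table}
For every $t\geq 2m$ and every alphabet, \textsc{Regular Expression Matching} can be solved in $O(t)$ space and time
\[
O\left(\frac{nm}{\log^2(t/m)}+n+t\right).
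\]
\end{theorem}

Theorem~\ref{thm:word} improves each of the three bounds of~\cite{Bille2006}. Large expressions get the full factor $w$. For expressions that fill about one word, the time per character drops from $O(\log w)$ to $O(\log^* w)$. Constant time per character is extended from $m\leq\sqrt w$ to $m\leq w/\log\log w$. With $t=\Theta(mn^{\varepsilon})$ for a fixed $0<\varepsilon<1$, Theorem~\ref{thm:table} gives time $O(nm/\log^2 n+n)$, and if $m\leq n^{1-\varepsilon}$ then $O(n)$ space is enough for this. The faster of the two algorithms therefore runs in time
\[
O\left(\frac{nm}{w+\log^2 n}+n\log^* m+m\right).
\]
For general alphabets and every word length, the leading term is a factor $\Omega(\log\log n)$ below the best earlier one. For $w\geq\log^2 n$ the gain is a factor $\Omega(\log w)$.

The hard part of a word-parallel simulation is the $\epsilon$-closure. The algorithm of~\cite{Bille2006} goes through a hierarchy of separators and spends a pass over the whole state-set on each of $\log w$ levels. We also use separators, but we lay out the states so that every interval of $s$ bits communicates with the rest through only $O(\log s)$ states. The free bits this leaves at scale $s$ are used twice. They let a constant number of multiplications handle $s^{\Omega(1)}$ levels at once, so that $O(\log^* w)$ stages suffice. They also let each stage work on half as many words as the one before, so that the costs form a geometric series.

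For Theorem~\ref{thm:table} we start from the idea of Bille and G{\o}rtz~\cite{BG2026} of tabulating, for the given expression, the effect of every short string. Over a large alphabet fewer characters fit in a table index, and this causes their extra factor. We give short codes to the characters that are frequent in $R$. A character with a long code then labels few transitions, so few states can be entered by reading it. We stop the simulation at such characters, and the smaller state-sets pay for the shorter steps. We make no attempt to optimize constants, and those in Theorem~\ref{thm:word} are very large.

Sec.~\ref{sec:regex} fixes notation. Sec.~\ref{sec:layout} gives the layout, Sec.~\ref{sec:prim} gives two operations on words, and Sec.~\ref{sec:closure} combines them to prove Theorem~\ref{thm:word}. Theorem~\ref{thm:table} is proved in Sec.~\ref{sec:table}. Sec.~\ref{sec:remarks} states what is left open.

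\section{Regular Expressions and Finite Automata}\label{sec:regex}
Let $T$ be the parse tree of $R$. Its leaves are labeled by characters or by $\epsilon$, and its internal nodes by concatenation, union, or star. We take $m$ to be the number of nodes, which changes the length by at most a constant factor. The subtree rooted at $v$ is denoted $T(v)$.

We use Thompson's NFA in the form given in~\cite{Bille2006}. Every node $v$ has two states $\theta_v$ and $\phi_v$. A leaf $v$ has a transition $(\theta_v,\phi_v)$ that carries the label of $v$. An internal node $v$ contributes the following $\epsilon$-transitions.
\begin{itemize}
\item Concatenation with children $a,b$: $(\theta_v,\theta_a)$, $(\phi_a,\theta_b)$, $(\phi_b,\phi_v)$.
\item Union with children $a,b$: $(\theta_v,\theta_a)$, $(\theta_v,\theta_b)$, $(\phi_a,\phi_v)$, $(\phi_b,\phi_v)$.
\item Star with child $a$: $(\theta_v,\theta_a)$, $(\theta_v,\phi_v)$, $(\phi_a,\phi_v)$, $(\phi_a,\theta_a)$.
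\end{itemize}
The states $\theta,\phi$ of the root are the start and accepting states. Two properties are immediate.
\begin{itemize}
\item[(T1)] A transition joins states of one node, of a parent and a child, or of two siblings. Hence a path with exactly one end among the states of $T(v)$ visits $\theta_v$ or $\phi_v$.
\item[(T2)] If $v$ is a leaf, the only transition that enters $\phi_v$ is $(\theta_v,\phi_v)$.
\end{itemize}

Write $p\reach q$ if a path of zero or more $\epsilon$-transitions leads from $p$ to $q$, and $S\reach q$ if $p\reach q$ for some $p\in S$. This relation always refers to the whole automaton. Let $\Close(S)=\{q: S\reach q\}$, and let $\Move(S,\alpha)$ be the set of states entered by an $\alpha$-transition from $S$. The \emph{state-set simulation} computes $S_0=\Close(\{\theta\})$ and $S_i=\Close(\Move(S_{i-1},Q[i]))$ for $1\leq i\leq n$, and accepts iff $\phi\in S_n$. Graph search implements one step in $O(m)$ time.

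We need two known data structures.

\begin{lemma}[Chatterjee, Ibsen-Jensen, and Pavlogiannis~\cite{CIP2016}]\label{lem:oracle}
A directed graph with $k$ vertices and constant treewidth can be preprocessed in $O(k)$ time and space so that one can decide in $O(1)$ time whether a given vertex reaches another.
\end{lemma}

By (T1), the bags formed by the states of a node and its children give a tree decomposition of width at most $5$. So after $O(m)$ preprocessing we can test $p\reach q$ in constant time.

\begin{lemma}[P\v{a}tra\c{s}cu and Thorup~\cite{PT2014}]\label{lem:dict}
A set of $k$ integers of $w$ bits can be maintained deterministically in $O(k)$ space with insertion, membership, and rank in $O(1+\log k/\log w)$ time per operation.
\end{lemma}

We use this as a static dictionary: we insert all keys and then index an array by rank.

\section{From Parse Trees to Bitstrings}\label{sec:layout}
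In this section we assign a bit position to each state, and we identify states with their positions. The \emph{boundary} $\partial J$ of an interval $J$ of positions is the set of states in $J$ that have a transition to or from a state outside $J$.

\subsection{A Layout with Small Boundaries}
Recursive bisections of trees with logarithmic boundaries are known from the work of Bhatt, Chung, Leighton, and Rosenberg on universal graphs~\cite{BCLR1989}. We need a version that can be computed in linear time.\footnote{The separator mapping in Sec.~5.3 of the arXiv version of~\cite{Bille2006} has length $3\cdot2^d$ with $d\leq\log_{3/2}m+O(1)$. This estimate gives $O(m^{1.71})$ rather than the $O(m)$ stated there. We do not use that mapping.}

\begin{lemma}\label{lem:layout}
There is an integer constant $c$ such that in $O(m)$ time the states can be given distinct positions in $[0,L)$, where $L=O(m)$ is a power of two, so that
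\begin{itemize}
\item[(i)] $\phi_v$ directly follows $\theta_v$ for every node $v$, and
\item[(ii)] $|\partial J|\leq c\log s$ for every interval $J$ of $s\geq2$ positions.
\end{itemize}
\end{lemma}
\begin{proof}
Order the nodes in preorder, always visiting a smaller subtree first. If $v$ has two children, let $\ell(v)$ be the size of its first subtree, and otherwise let $\ell(v)=0$. In this order give each node $v$ a \emph{slot} of $2\lceil\sqrt{\ell(v)+1}\rceil$ consecutive positions, and put $\theta_v,\phi_v$ in the first two. This gives (i).

The nodes $v$ with $|T(v)|\geq k$ form a tree with at most $m/k$ leaves, and the nodes with $\ell(v)\geq k$ are its branching nodes. So there are at most $m/k$ of the latter, and
\[
\sum_v\sqrt{\ell(v)}\leq\sum_{i\geq0}\frac{m}{2^i}\,2^{(i+1)/2}=O(m).
\]
Hence the slots have total length $O(m)$, which we round up to a power of two. The construction takes linear time.

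For (ii), let $U$ be the set of nodes with both states in $J$. At most two other nodes have a state in $J$, so we may assume $U\neq\emptyset$. The nodes of $U$ are consecutive in the order, say from $a$ to $b$. Call an edge of $T$ \emph{cut} if exactly one of its ends is in $U$. By (T1), a node of $U$ with a state in $\partial J$ is an end of a cut edge or a sibling of such an end. It therefore suffices to show that $O(\log s)$ edges are cut.

An edge to a first or only child joins consecutive nodes, so at most two such edges are cut. Any other edge $(v,v')$ leads to a second child $v'$, and the nodes strictly between $v$ and $v'$ form the first subtree of $v$. Say that the edge \emph{spans} a node $z$ if $v\leq z<v'$. Suppose that $(v_1,v_1'),\ldots,(v_k,v_k')$ span the same node and $v_1<\cdots<v_k$. Then $v_{i+1}$ lies in the first subtree of $v_i$. Thus $\ell(v_i)\geq|T(v_{i+1})|>2\ell(v_{i+1})$, and so $\ell(v_i)\geq2^{k-i}$.

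A cut edge $(v,v')$ either has $v\in U$ and spans $b$, or has $v'\in U$ and spans the predecessor of $a$. If there are $k\geq2$ edges of the first kind, the whole slot of $v_1$ lies in $J$, so $2^{k-1}\leq\ell(v_1)\leq s^2$. If there are $k\geq 2$ edges of the second kind, then $T(v_2')$ lies between $v_2'$ and $v_1'$ and hence in $U$, so $2^{k-2}\leq\ell(v_2)\leq|T(v_2')|\leq s$. In both cases $k=O(\log s)$.
\end{proof}

\subsection{Blocks and Hubs}
A \emph{block} of size $s$, where $s\leq L$ is a power of two, is an interval $[is,(i+1)s)\subseteq[0,L)$. Let $B_s$ be the union of the boundaries of the blocks of size $s$. We use two simple facts repeatedly. A path with exactly one end in $J$ visits $\partial J$. If $J\subseteq K$, then $\partial K\cap J\subseteq\partial J$.

By Lemma~\ref{lem:layout} the boundaries of all blocks have total size $O(L)$. We list them in $O(L)$ time as follows: for each state, examine the blocks that contain it in order of increasing size, until it is no longer on the boundary.

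For a block $K$ of size at least $4$ with halves $K',K''$, the \emph{hubs} of $K$ are the states in $H(K)=\partial K'\cup\partial K''$. We have $\partial K\subseteq H(K)$ and $|H(K)|\leq2c\log|K|$. We number the hubs so that $\partial K$ comes first. The hubs form a $2$-hop cover in the sense of Cohen et al.~\cite{CHKZ2003}:

\begin{lemma}\label{lem:hub}
Let $s\geq4$ and $p,q\in B_s$ with $p\reach q$. Let $K$ be the smallest block of size at least $s$ that contains $p$ and $q$. Then $p\reach z\reach q$ for some $z\in H(K)$.
\end{lemma}
\begin{proof}
If $|K|=s$, take $z=p\in\partial K$. Otherwise $p$ and $q$ lie in different halves of $K$, and an $\epsilon$-path from $p$ to $q$ visits the boundary of the half that contains $p$.
\end{proof}

\section{Two Operations on Words}\label{sec:prim}
Let $r\geq4$ and $W=O(w)$ be powers of two with $s=r^4\leq W$. We number bits from the least significant end and divide a $W$-bit word into \emph{cells} of $s$ bits. A word is \emph{tidy} if only the lowest $r$ bits of each cell can be nonzero. These bits are the \emph{vector} $u=(u_0,\ldots,u_{r-1})$ of the cell. All numbers in this section have $O(W)$ bits, so arithmetic on them takes constant time.

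Put $e=r+1$, and let \emph{field} $i$ of a cell be its bits $ie,\ldots,ie+r$. A cell has room for $2r^2$ fields, since $2r^2e\leq r^4$. We use two standard steps~\cite{FW1993}, each acting on all cells at once.
\begin{description}
\item[$\Test$:] Suppose that some fixed fields hold numbers below $2^r$ and all other bits are zero. Add $2^r-1$ to each of these fields, shift right by $r$, and mask. Each of the fields now holds $1$ if it was nonzero and $0$ otherwise.
\item[$\Pack$:] Suppose that fields $0,\ldots,r-1$ hold bits $o_0,\ldots,o_{r-1}$ and all other bits are zero. Multiply by $\sum_{i'<r}2^{i'r}$. The copies of $o_i$ land on the positions $(i+i')r+i$ of the cell. These are distinct and below $2r^2$, so no carries occur. Shifting right by $(r-1)r$ and masking gives the tidy word with vectors $(o_0,\ldots,o_{r-1})$.
\end{description}

The first operation is the computation of~\cite[Sec.~4]{Bille2006}, run in every cell.

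\begin{lemma}\label{lem:apply}
Let $M$ assign a boolean $r\times r$ matrix to each cell. After $O(r^2W/s)$ preprocessing time, and with $O(1)$ stored words, the following operation $\Apply(M,X)$ takes constant time: in a tidy word $X$, replace the vector of each cell by its boolean product with the matrix of that cell.
\end{lemma}
\begin{proof}
Multiplying by $\sum_{i<r}2^{ie}$ copies each vector into fields $0,\ldots,r-1$ of its cell. Take the bitwise and with a word that holds row $i$ of each matrix in field $i$ of its cell. Then use $\Test$ and $\Pack$. Every constant involved is built by setting $O(r^2)$ bits per cell.
\end{proof}

The second operation moves information between cells at $r$ different scales simultaneously. For a power of two $b$ with $s\leq b\leq W$, a \emph{$b$-segment} is one of the $W/b$ aligned groups of $b$ bits in the word.

\begin{lemma}\label{lem:share}
Let $b_0,\ldots,b_{r-1}$, called \emph{spans}, be powers of two with $s\leq b_i\leq W$ and $b_i<2^r$. After $O(r^2W/s)$ preprocessing time, and with $O(1)$ stored words, the following operation $\Share(X)$ takes constant time: in a tidy word $X$, for every $i$, replace entry $i$ of each cell by the or of entry $i$ over all cells in the same $b_i$-segment.
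\end{lemma}
\begin{proof}
Let $u_i(h)$ be entry $i$ of cell $h$, and let it be $0$ if there is no such cell. Run $\Apply$ with identity matrices and omit the final $\Pack$. This puts $u_i(h)$ in field $i$ of cell $h$. Multiply by
\[
\sum_{i'<r}\ \sum_{0\leq g<b_{i'}/s}2^{\,gs+i're}.
\]
Field $i+i'r$ of cell $h$ receives $\sum_{0\leq g<b_{i'}/s}u_i(h-g)$. This is below $2^r$, so no field overflows. If $i'=i$ and $h$ is the last cell of a $b_i$-segment, the sum ranges over exactly that segment. Mask away all other fields and use $\Test$. Now the or that we want for entry $i$ of a $b_i$-segment is in field $i(r+1)$ of its last cell.

To distribute these bits, multiply by
\[
\sum_{i'<r}\ \sum_{0\leq g<b_{i'}/s}2^{\,W-gs+(r-1-i')re}.
\]
The term $(i',g)$ sends field $i(r+1)$ of cell $h$ to field $(r-1+i-i')r+i$ of cell $W/s+h-g$. This field number lies in $[0,2r^2)$ and determines both $i$ and $i'$. Thus a field receives at most one bit for each $g$, and again no field overflows. For $i'=i$, the cells $h-g$ are exactly those of the $b_i$-segment that ends in $h$. So for every cell $h'$, field $(r-1)r+i$ of cell $W/s+h'$ holds the required entry $i$ of $h'$. Shift right by $W+(r-1)re$, mask, and use $\Pack$. As before, each constant has $O(r^2)$ nonzero bits per cell.
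\end{proof}

\section{Computing $\epsilon$-Closures}\label{sec:closure}
Let $W$ be the largest power of two that is at most $\min(w,L)$. We call the blocks of size $W$ \emph{pages}. There are $N=L/W=O(1+m/w)$ pages, and a state-set is stored as one word per page. For $S\subseteq B_s$ define
\[
\Close_s(S)=\Close(S)\cap B_s .
\]
We first compute $\Close_W$ in $O(N)$ time. We then reduce $\Close$ to $\Close_W$ through a short sequence of stages. Every entry of every matrix below is found in constant time by Lemma~\ref{lem:oracle}.

\subsection{Closure between Pages}
\begin{lemma}\label{lem:top}
Let a subset of $B_W$ be represented by one bit vector for each page $K$, indexed by $\partial K$. After $O(L)$ preprocessing time, $\Close_W$ can be computed in $O(N)$ time.
\end{lemma}
\begin{proof}
Let $S\subseteq B_W$, and put $\Up(K)=S\cap K$ for each page $K$. For every larger block $K$ with halves $K',K''$, compute bottom-up
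\[
\Up(K)=\{z\in\partial K:\ \Up(K')\cup\Up(K'')\reach z\}.
\]
Then put $\Down([0,L))=\emptyset$ and compute top-down, for $J\in\{K',K''\}$,
\[
\Down(J)=\{z\in\partial J:\ \Up(K')\cup\Up(K'')\cup\Down(K)\reach z\}.
\]
All these sets are contained in $\Close(S)$.

We claim that if $p\in S\cap K$, $p\reach q$, and $q$ is outside $K$ or in $\partial K$, then $\Up(K)\reach q$. This is trivial for a page. For a larger block, pick $z\in\partial K$ with $p\reach z\reach q$, and let $K'$ be the half that contains $p$. Then $z$ is outside $K'$ or in $\partial K'$. By induction $\Up(K')\reach z$, so $z\in\Up(K)$, which proves the claim.

Next we show, top-down, that $\Down(J)=\Close(S)\cap\partial J$. The block $[0,L)$ has empty boundary. Let $J$ be a half of $K$, and let $p\in S$ reach $q\in\partial J$. If $p\in K$, the claim for the half that contains $p$ gives $q\in\Down(J)$. Otherwise the path visits a state of $\partial K$, which lies in $\Down(K)$ by induction, and again $q\in\Down(J)$. So the sets $\Down$ of the pages are the answer.

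At a block of size $2^iW$ we perform three boolean matrix-vector products of dimension $d=O(i+\log W)$. If $i\leq\log W$, then $d^4=O(w)$, and Lemma~\ref{lem:apply} with a single cell gives constant time. Otherwise $d=O(i)$, and the direct method takes $O(i^2)$ time. The total is $\sum_{i\geq1}O(i^2N/2^i)=O(N)$. The matrices have $\sum_K O(\log^2|K|)=O(L)$ entries.
\end{proof}

\subsection{Stages and Tracks}
Let $r_0$ be a sufficiently large power of two, and define
\[
r_{j+1}=2^{\lfloor r_j^{1/4}\rfloor},\qquad s_j=r_j^4 .
\]
Here ``sufficiently large'' means that $r_0\geq(32c)^2$ and that $r_{j+1}\geq4r_j$ and $r_{j+2}\geq2^{r_j}$ for all $j$. This holds for all $r_0$ above an absolute constant, and it implies
\begin{equation}\label{eq:room}
32c\cdot2^j\leq\sqrt{r_j}.
\end{equation}
Assume $s_0\leq W$, and let $k$ be the largest index with $s_k\leq W$. Then $k=O(\log^* W)$. Put $s_j'=s_{j+1}$ for $j<k$ and $s_k'=W$. In both cases $\log s_j'\leq4r_j^{1/4}$. \emph{Stage} $j$, for $0\leq j\leq k$, reduces $\Close_{s_j}$ to one call of $\Close_{s_j'}$.

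\paragraph{Representation.}
At stage $j$ the pages are divided into \emph{groups} of $\min(2^j,N)$ consecutive pages. Each group has a single $W$-bit word with cells of $s_j$ bits. Cell $h$ of this word \emph{covers} the $h$th block of size $s_j$ in every page of the group. Each state of $B_{s_j}$ is assigned its own entry in the $r_j$-bit vector of the cell that covers it. A subset of $B_{s_j}$ is thus stored in $\ceil{N/2^j}$ tidy words. For $j=0$ we choose any such assignment, which is possible since $c\log s_0\leq r_0$. The assignment for stage $j+1$ is derived from stage $j$ below.

\paragraph{Tracks.}
A \emph{track} is a triple $(g,b,i)$, where $g$ is the number of a page within a group, $b$ is a power of two with $s_j\leq b\leq s_j'$, and $1\leq i\leq2c\log s_j'$. By \eqref{eq:room} the number of tracks is at most
\[
2^j\cdot2c\log^2s_j'\leq2^j\cdot32c\sqrt{r_j}\leq r_j .
\]
So we can identify the tracks, in lexicographic order, with entries of a vector. For $\Share$ we give track $(g,b,i)$ the span $b$, and we give unused entries the span $s_j$. All spans are below $2^{r_j}$, as Lemma~\ref{lem:share} requires.

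Consider a cell and a track $(g,b,i)$. The cell covers one block in page $g$ of its group. Let $K$ be the block of size $b$ that contains this block. If $K$ has an $i$th hub $z$, we say that in this cell the track \emph{stands for} $(K,z)$. It then stands for $(K,z)$ in all cells of the same $b$-segment, and these cells together cover $K$.

Each cell has two matrices. The matrix $M_{\rm in}$ has a $1$ from the entry of a state $p$ to a track standing for $(K,z)$ iff $p\in K$ and $p\reach z$. The matrix $M_{\rm out}$ has a $1$ from a track standing for $(K,z)$ to the entry of a state $q$ iff $q\in K$ and $z\reach q$. All other entries are $0$.

\subsection{The Recursive Algorithm}
For $S\subseteq B_{s_j}$ we compute $\Close_{s_j}(S)$ as follows. Word operations are applied to the word of every group.
\begin{enumerate}
\item $Y:=\Share(\Apply(M_{\rm in},S))$.
\item Call a track \emph{outgoing} if it stands for a pair $(K,z)$ with $|K|=s_j'$ and $z\in\partial K$. Let $U\subseteq B_{s_j'}$ be the set of states whose outgoing track is $1$ in $Y$. Compute $U':=\Close_{s_j'}(U)$.
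\item In the first cell of every $s_j'$-segment of $Y$, set the outgoing tracks of the states in $U'$ to $1$.
\item Return $\Apply(M_{\rm out},\Share(Y))$.
\end{enumerate}

It remains to say how $U$ and $U'$ change representation. For $j<k$, mask $Y$ so that only the outgoing tracks in the first cell of each $s_{j+1}$-segment remain. If there is more than one group, combine the words $Y_{2i},Y_{2i+1}$ of each pair of neighboring groups into $Y_{2i}+2^{r_j}Y_{2i+1}$. Since $2r_j\leq r_{j+1}$, every state of $B_{s_{j+1}}$ now has its own entry in the cell that covers it at stage $j+1$. We take this as the assignment for stage $j+1$. For step 3 the conversion is reversed by a shift and two masks.

For $j=k$, the outgoing tracks of a page $K$ are consecutive, because $\partial K$ comes first in $H(K)$. So the vectors of Lemma~\ref{lem:top} can be read and written back in constant time per page.

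\begin{lemma}\label{lem:stages}
After $O(L)$ preprocessing time, the algorithm computes $\Close_{s_0}$ in $O(N+k)$ time.
\end{lemma}
\begin{proof}
We prove that stage $j$ is correct by downward induction on $j$. The call in step 2 is correct by induction, or by Lemma~\ref{lem:top} if $j=k$.

After step 1, a track standing for $(K,z)$ is $1$ iff $S\cap K\reach z$. After the $\Share$ in step 4, it is $1$ iff either $S\cap K\reach z$, or the track is outgoing and $z\in U'$. In both cases $z\in\Close(S)$, so every returned state lies in $\Close_{s_j}(S)$.

Conversely, let $p\in S$ and $q\in B_{s_j}$ with $p\reach q$. Suppose first that $p$ and $q$ lie in the same block of size $s_j'$. Lemma~\ref{lem:hub} gives a block $K$ that contains both, with $s_j\leq|K|\leq s_j'$, and a hub $z\in H(K)$ with $p\reach z\reach q$. The track for $(K,z)$ is $1$ in the cell that covers $q$, so $q$ is returned. Suppose next that $p$ and $q$ lie in different blocks $K_p,K_q$ of size $s_j'$. The path visits some $z\in\partial K_p$, and its part from $z$ to $q$ visits some $z'\in\partial K_q$. Then $z\in U$ and $z'\in U'$. So the track for $(K_q,z')$ is $1$ in the cell that covers $q$, and $q$ is returned.

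By Lemmas~\ref{lem:apply} and~\ref{lem:share}, stage $j$ takes constant time per group. The last conversion and Lemma~\ref{lem:top} add $O(N)$. The total is
\[
O\Big(N+\sum_{j=0}^k\ceil{N/2^j}\Big)=O(N+k).
\]
Preprocessing stage $j$ takes $O(r_j^2W/s_j)$ time per group, hence $O(L/r_j^2)$ in all. The sum over $j$ is $O(L)$.
\end{proof}

\subsection{The Full Simulation}
\begin{proof}[Proof of Theorem~\ref{thm:word}]
We compute $\Move$ as in~\cite{BYG1992,Bille2006}. By Lemma~\ref{lem:layout}(i) it suffices to shift the state-set by one position and mask it with the set of states $\phi_v$ of leaves labeled $\alpha$. Each page stores its nonzero masks in a dictionary indexed by $\alpha$. Such a dictionary has at most $w$ keys. By Lemma~\ref{lem:dict}, $\Move$ therefore takes $O(N)$ time after $O(m)$ preprocessing.

For $\Close$, let $r_0$ be a sufficiently large constant. If $W<s_0$, then $w$ or $m$ is bounded by a constant, and Thompson's algorithm meets the bounds. Otherwise, let $\Local(S)$ be the set of states $q$ such that $p\reach q$ for some $p\in S$ in the same block of size $s_0$ as $q$. A path between two different blocks visits the boundary of the first and then the boundary of the second. Hence
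\[
\Close(S)=\Local\big(S\cup\Close_{s_0}(\Local(S)\cap B_{s_0})\big).
\]
In $\Local$, and in the conversions to and from the representation of stage $0$, each output bit is the or of a fixed set of input bits in the same block of size $s_0$. Each of these maps is therefore the or of $2s_0-1=O(1)$ masked shifts per page, and the masks are built in $O(L)$ time.

By Lemma~\ref{lem:stages}, one character now costs $O(N+k)=O(1+m/w+\log^*\min(m,w))$ time, after $O(m)$ time and space for preprocessing. This proves all bounds of the theorem except $O(n+m\log\log m)$.

For that bound let $m\leq w/\log\log w$. We may assume that $m$ exceeds a large constant. Let $r_0$ be the largest power of two with $s_0=r_0^4\leq\log\log m$, and multiply all positions by $s_0$. The new layout has length $L=O(m\log\log m)=O(w)$, so $N=O(1)$. It still satisfies Lemma~\ref{lem:layout}(ii), because the states in an interval of the new layout are those in an interval of the old one that is no longer. The shift in $\Move$ becomes a shift by $s_0$.

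Each block of size $s_0$ now holds at most one state, which is at its lowest position and is a boundary state. So a state-set is already in the representation of stage $0$, and $\Close=\Close_{s_0}$. From $r_{j+2}\geq2^{r_j}$ we get $r_6>L$, so $k=O(1)$. By Lemma~\ref{lem:stages} each character takes constant time, after $O(m\log\log m)$ preprocessing time. The matrices are written directly into $O(1)$ words, and the boundary lists of the $O(m)$ blocks of size at least $s_0/2$ have total length $O(m)$ as before. So the space remains $O(m)$.
\end{proof}

\section{Overcoming the Alphabet Bottleneck}\label{sec:table}
We now prove Theorem~\ref{thm:table}. For a set $C$ of characters, let $\Lambda(C)$ be the set of leaves of $T$ with a label in $C$, and let $f(C)=|\Lambda(C)|$. A subset of $\Lambda(C)$ is stored as a packed vector of $f(C)$ bits, with the leaves in preorder.

\subsection{Tabulating a Short String}
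Let $C_0,\ldots,C_y$ be sets of characters, where $y\geq1$. For $A\subseteq\Lambda(C_0)$, let $\Step(A)$ be the set of leaves $v\in\Lambda(C_y)$ such that, for some $a\in A$, a path from $\phi_a$ to $\phi_v$ spells a string in $C_1C_2\cdots C_y$. The next lemma is a variant of the tabulation of Bille and G{\o}rtz~\cite{BG2026}. The difference is that the decomposition of $T$ depends on $C_0$ and $C_y$. This makes the time proportional to the length of the two vectors rather than to $m$.

\begin{lemma}\label{lem:step}
Let $x=O(w)$ be a positive integer, and fix $C_0,\ldots,C_y$ with $y<2x$. After preprocessing in $O(m2^{4x}x^{O(1)})$ time and space, $\Step$ can be computed in $O(1+(f(C_0)+f(C_y))/x)$ time.
\end{lemma}
\begin{proof}
Let $G$ be the graph with a vertex $(p,i)$ for each state $p$ and $0\leq i\leq y$. It has an edge $(p,i)\to(q,i)$ for each $\epsilon$-transition $(p,q)$, and an edge $(\theta_v,i-1)\to(\phi_v,i)$ for each $i\geq1$ and $v\in\Lambda(C_i)$. Call $(\phi_a,0)$ a \emph{source} if $a\in A$, and call $(\phi_v,y)$ a \emph{target} if $v\in\Lambda(C_y)$. We must find the targets that are reachable from a source. The vertices \emph{of} a node $v$ are those in $Z_v=\{\theta_v,\phi_v\}\times\{0,\ldots,y\}$, and $|Z_v|\leq4x$. By (T1), a path in $G$ with exactly one end at a vertex of $T(v)$ visits $Z_v$.

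\emph{Clusters.} Mark the leaves in $\Lambda(C_0)\cup\Lambda(C_y)$. Let $P$ consist of the root, every $x$th marked leaf in preorder, and all lowest common ancestors of these. Then $|P|=O(1+(f(C_0)+f(C_y))/x)$. The \emph{clusters} are the single nodes of $P$ and the components of $T-P$. Since $T$ is binary, there are $O(|P|)$ clusters. At most one node of $P$ has its parent in a given component, since the lowest common ancestor of two such nodes would lie in the component. Thus every cluster has at most three neighbors. Moreover, a component is a subtree with at most one subtree removed. It therefore consists of at most two preorder intervals, each with fewer than $x$ marked leaves. So the input and the output of a cluster have at most $2x$ bits each, and they can be read and written in constant time.

\emph{Queries.} If clusters $D,E$ are joined by an edge of $T$ with lower end $v$, put $Z_{DE}=Z_{ED}=Z_v$. Let $\mu(D,E)$ be the set of vertices in $Z_{DE}$ that are reachable in $G$ from a source on the $D$-side of that edge. Let $F\neq E$ be another neighbor of $D$. A path to $Z_{DE}$ from a source on the $F$-side of the edge between $F$ and $D$ visits $Z_{FD}$. Hence $\mu(D,E)$ consists of the vertices of $Z_{DE}$ that are reachable from the sources in $D$ or from $\bigcup_{F\neq E}\mu(F,D)$. This rule gives all sets $\mu$ in one bottom-up and one top-down pass over the clusters. For the same reason, a target in $D$ is reachable from a source iff it is reachable from the sources in $D$ or from $\bigcup_F\mu(F,D)$.

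Each set computed in this way is a union of at most four terms, and each term is a fixed function of one vector of at most $4x$ bits. We store these functions as tables, $O(1)$ for each cluster. A query then takes constant time per cluster.

\emph{Preprocessing.} Let $\rho_v$ be reachability in $G$ restricted to $Z_v$. Let $\rho_v^-$ be the same relation for paths that use only vertices of $T(v)$. Take the subgraph induced by the vertices of $v$ and its children, and add the relations $\rho^-$ of the children as edges. Its reflexive transitive closure gives $\rho_v^-$. If we also add $\rho_v$, the closure gives $\rho$ for the children. Since $\rho=\rho^-$ at the root, two passes over $T$ compute all $\rho_v$ in $O(mx^3)$ time.

For a cluster $D$, take the subgraph induced by the vertices of the nodes in $D$ and of their children. Add $\rho_v$ as edges for the root $v$ of $D$ and for each of these children $v$ outside $D$. A path that leaves this subgraph and comes back does so through one and the same of these sets $Z_v$, so reachability is preserved. Now $O(x)$ graph searches give the values of the functions of $D$ on singletons, and the other entries are unions of these. Over all clusters this takes $O(m2^{4x}x^{O(1)})$ time.
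\end{proof}

\subsection{Classes and Weights}
Put $x=\floor{\log(t/m)/9}$. If $x<16$ or $t>nm$, then Thompson's algorithm proves Theorem~\ref{thm:table}. If $t<m\log m$, then $\log^2(t/m)=O(\min(w,m/\log^* m))$, and Theorem~\ref{thm:word} proves it. So assume that $x\geq16$ and $m\log m\leq t\leq nm$. In particular $x=O(w)$.

We store the characters of $R$ in one dictionary, built in $O(m\log m)=O(t)$ time by Lemma~\ref{lem:dict}. A lookup takes constant time if $m\leq w^3$, and $O(\log m)=O(m/w^2)$ time otherwise. In both cases this is $O(1+m/x^2)$. If a character of $Q$ does not occur in $R$, we reject.

A character of $R$ is \emph{frequent} if it labels at least $m/x^2$ leaves, and \emph{rare} otherwise. We partition the characters into \emph{classes}. Each frequent character is a class by itself. The rare characters are collected greedily into classes $C$ with $f(C)<2m/x^2$, of which all but at most one have $f(C)\geq m/x^2$. There are at most $x^2+1$ classes. Define the \emph{weight} of a class by
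\[
\lambda(C)=\ceil{\log\frac{4m}{\max(f(C),\,m/x^2)}}.
\]
This is essentially its Shannon code length. The denominators sum to at most $2m$, and $2\log x+3\leq x$. Hence
\begin{equation}\label{eq:weights}
2\leq\lambda(C)\leq x,\qquad\sum_C2^{-\lambda(C)}\leq\frac12,\qquad f(C)\leq\frac{8m}{2^{\lambda(C)}}\leq\frac{8m}{\lambda(C)} .
\end{equation}

The weight of a sequence of classes is the sum of their weights. A sequence is \emph{light} if its weight is below $4x$, in which case it has fewer than $2x$ terms. By \eqref{eq:weights}, the sum of $2^{-\text{weight}}$ over all nonempty sequences is at most $\sum_{i\geq1}2^{-i}=1$. So there are at most $2^{4x}$ nonempty light sequences. We store them in a trie whose children are indexed by class. For each of them with at least two terms we build the structure of Lemma~\ref{lem:step}. The time and space are $O(m2^{8x}x^{O(1)})=O(m2^{9x})=O(t)$.

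\subsection{Choosing Where to Stop}
\begin{proof}[Proof of Theorem~\ref{thm:table}]
For $1\leq i\leq n$, let $A_i$ be the set of leaves $v$ labeled $Q[i]$ with $\theta_v\in S_{i-1}$. Then $S_i=\Close(\{\phi_v:v\in A_i\})$. The sets $A_i$ are the state-sets of the position automaton, whose sparsity is also exploited, by other means, in~\cite{BG2024}. We store $A_i$ as a subset of $\Lambda(C)$ for the class $C$ of $Q[i]$, and we compute it only at certain positions.

Give each position of $Q$ the weight of its class. Cut $Q$ from left to right into \emph{windows}, ending a window as soon as its weight reaches $x$. Every window has weight below $2x$, and all but possibly the last have weight at least $x$. In each window \emph{select} a position of maximum weight. The \emph{stops} are the selected positions, the positions of rare characters, and the positions $1$ and $n$. They can be found during a scan of $Q$ with a buffer of $O(x)$ positions.

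We compute $A_1$ directly in $O(m)$ time. Let $i<j$ be consecutive stops. Every window contains a stop, so $Q[i..j]$ lies within two consecutive windows. Its sequence of classes $C_0,\ldots,C_y$ is therefore light, and we find it in the trie in $O(j-i)$ time. The characters strictly between the two stops are frequent, so $C_1\cdots C_{y-1}$ contains only the string $Q[i+1..j-1]$. By (T2),
\[
\Step(A_i)=\{v\in\Lambda(C_y):\theta_v\in S_{j-1}\}.
\]
If $Q[j]$ is frequent, this set is $A_j$. If $Q[j]$ is rare, we obtain $A_j$ by scanning $\Lambda(C_y)$ and removing the leaves with other labels, in $O(1+m/x^2)$ time. At the end we compute $S_n$ from $A_n$ in $O(m)$ time and test whether $\phi\in S_n$.

Dictionary lookups, trie searches, and scans cost $O(n+nm/x^2)$ in total. A stop takes part in at most two calls of $\Step$. By Lemma~\ref{lem:step}, we can therefore pay for these calls by charging $O(1+f(C)/x)$ to each stop of class $C$. There are three cases.
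\begin{itemize}
\item A stop with a rare character is charged $O(1+m/x^2)$.
\item Let the stop be selected in a window with $h$ positions and weight at least $x$. Then $\lambda(C)\geq x/h$, so \eqref{eq:weights} gives $f(C)/x\leq8mh/x^2$. The lengths $h$ of the windows sum to at most $n$.
\item At most three stops remain, and each is charged $O(m)$.
\end{itemize}
Including preprocessing, the time is $O(nm/x^2+n+t)$ and the space is $O(t)$. Since $x=\Theta(\log(t/m))$, the theorem follows.
\end{proof}

\section{Remarks and Open Problems}\label{sec:remarks}
An algorithm that writes a bitstring of all states after each character needs $\Omega(nm/w+n+m)$ time. Theorem~\ref{thm:word} meets this bound for $m>w\log^* w$, but we have not met it for all $m$. In the third case of the theorem, the same proof allows $\log\log$ to be replaced by any fixed iterate of the logarithm. For $m=\Theta(w)$, however, our $\Theta(\log^* w)$ stages must run one after another. We do not know whether an $\epsilon$-closure on $\Theta(w)$ states can be computed in constant time.

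Theorem~\ref{thm:table} brings every alphabet to the bound that~\cite{BG2026} proves for constant alphabets, and it does not improve that case. As in~\cite{BG2026}, a speedup of $\log^2 n$ uses $mn^{\Omega(1)}$ space. For $m=\Theta(n)$, $w=\Theta(\log n)$, and linear space, the algorithm of~\cite{BT2009} remains faster than ours. It is open whether the speedup $\log^2 n$ is possible in $O(n+m)$ space for all $m$, and whether tables and word-level parallelism can be combined to save more than the sum $w+\log^2 n$.

\end{document}
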